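\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem*{mainthm}{Main theorem}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}

\newcommand{\defin}{\textbf}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\GW}{\operatorname{GW}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\PD}{\operatorname{PD}}
\newcommand{\pt}{\operatorname{pt}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\kK}{{\mathcal K}}
\newcommand{\nN}{{\mathcal N}}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\Mct}{{\mathcal M}^{\mathrm{ct}}}
\newcommand{\p}{\partial}
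\numberwithin{equation}{section}

\title[Nonseparating Hypersurfaces and Curves of Higher Genus]{Nonseparating Contact Hypersurfaces and Gromov-Witten Invariants of Higher Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wendl proved that a genus zero Gromov-Witten invariant vanishes if one of its
constraints is divisible by the dual of a pseudoconvex hypersurface, and deduced
that contact hypersurfaces in uniruled manifolds separate. We extend his theorem
to every genus, provided the constraint on the domain is carried by curves of
compact type. The symplectic form is arbitrary and the almost complex structure
need only be tame. If the hypersurface is only weakly pseudoconvex, a nonzero
invariant forces it to contain a holomorphic curve. We also show that the
unrestricted higher genus statement is false: there is a closed symplectic
$4$-manifold with a nonseparating contact type hypersurface and, in each genus
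$g \ge 5$, a nonzero Gromov-Witten invariant with a point constraint.
\end{abstract}

\maketitle
\tableofcontents

\section{The statement}
\label{sec:statement}

\subsection{Main results and consequences}
\label{sec:main}

Our first goal is the following extension of the main theorem of \cite{Wendl}.

\begin{mainthm}
Let $(M,\omega)$ be a closed connected symplectic manifold and $V \subset M$ a
closed cooriented real hypersurface. Assume that
\begin{equation}
\label{eqn:nonzero}
\GW^{(M,\omega)}_{g,m,A}(\PD[V] \cup \alpha_1,\alpha_2,\ldots,\alpha_m;\beta) \ne 0,
\end{equation}
where $g \ge 0$, $m \ge 1$, $2g+m \ge 3$, $0 \ne A \in H_2(M)$,
$\alpha_i \in H^*(M;\QQ)$, and $\beta \in H_*(\Mbar_{g,m};\QQ)$ is of compact type.
\begin{enumerate}
\item[(a)] The class $A$ belongs to $\PD[V] \cap H_3(M;\QQ)$, and therefore to
the image of $H_2(V;\QQ) \to H_2(M;\QQ)$.
\item[(b)] Suppose $V$ is weakly pseudoconvex for an $\omega$-tame almost complex
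structure~$J$, and let $Z_1,\ldots,Z_m \subset M$ be closed sets such that
$\alpha_i$ restricts to zero on $M \setminus Z_i$. Then there is a stable
$J$-holomorphic map of genus $g$ and class $A$ whose image lies in $V$ and whose
$i$th marked point is mapped to $Z_i$ for each~$i$.
\end{enumerate}
\end{mainthm}

Here a nodal curve is of \defin{compact type} if its dual graph is a tree. The
stable curves of compact type form an open set $\Mct_{g,m} \subset \Mbar_{g,m}$,
and we call $\beta$ \defin{of compact type} if it comes from
$H_*(\Mct_{g,m};\QQ)$. For $g=0$ this is no restriction. For $g>0$ the condition
is met by every cycle of smooth curves. It is also met by every class
$\lambda_g \cap \beta'$, because the top Hodge class $\lambda_g$ vanishes on the
complement of $\Mct_{g,m}$ (cf.~\cite{FP}).

To define the convexity conditions, let $t$ be a defining function for $V$ that
respects the coorientation, and put $\xi = TV \cap J(TV)$ and
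$\lambda = -dt \circ J|_{TV}$. The \defin{Levi form} is the quadratic form
$v \mapsto d\lambda(v,Jv)$ on~$\xi$. Multiplying $\lambda$ by a positive function
multiplies this form by the same function. We call $V$ \defin{weakly pseudoconvex}
if the Levi form is nonnegative everywhere, and \defin{pseudoconvex} if it is
positive definite everywhere. Finally, $V$ is of \defin{contact type} if
$\omega|_{TV}$ is the differential of a contact form.

\begin{cor}
\label{cor:vanishing}
If $V$ is pseudoconvex for some $\omega$-tame almost complex structure, or if
$\omega|_{TV}$ is exact, then
$$
\GW^{(M,\omega)}_{g,m,A}(\PD[V] \cup \alpha_1,\alpha_2,\ldots,\alpha_m;\beta) = 0
$$
in every genus, for all $A \ne 0$, all $\alpha_i$, and all $\beta$ of compact type.
\end{cor}

The next statement applies in particular to symplectically uniruled manifolds,
which by definition are those satisfying its hypothesis with $g=0$.

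\begin{cor}
\label{cor:separate}
Assume that
\begin{equation}
\label{eqn:point}
\GW^{(M,\omega)}_{g,m,A}(\PD[\pt],\alpha_2,\ldots,\alpha_m;\beta) \ne 0
\end{equation}
for some $A \ne 0$ and some $\beta$ of compact type. Then every connected contact
type hypersurface in $(M,\omega)$ separates. If a connected nonseparating
hypersurface $V$ is weakly pseudoconvex for a tame $J$, then each point of $V$ lies
on a nonconstant closed $J$-holomorphic curve contained in~$V$. In particular, a
connected weakly pseudoconvex hypersurface separates as soon as its Levi form is
definite at one point.
\end{cor}

One would like to remove the condition on~$\beta$. Wendl
\cite[\S 1.3.2]{Wendl} considered the hypothesis \eqref{eqn:point} for arbitrary
$g$ and $\beta$, and doubted that his result would hold under it, but left the
matter open. Our second result settles it.

\begin{thm}
\label{thm:example}
There is a closed symplectic $4$-manifold $(M,\omega)$ with $H_1(M) \cong \ZZ^2$
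and $b^+ = b^- = 1$ that has the following properties.
\begin{enumerate}
\item It contains a connected nonseparating hypersurface of contact type.
\item Let $\gamma_1,\gamma_2$ be a basis of $H_1(M)$. For every $g \ge 5$ there is
a class $A \ne 0$ for which
$$
\GW^{(M,\omega)}_{g,g-2,A}\big(\underbrace{\PD[\pt],\ldots,\PD[\pt]}_{g-4},
\PD(\gamma_1),\PD(\gamma_2);[\Mbar_{g,g-2}]\big)
$$
is an odd integer.
\end{enumerate}
\end{thm}

Thus the main theorem and both corollaries become false if $\beta$ is allowed to be
the fundamental class, even for hypersurfaces of contact type.

\subsection{Recollections on Gromov-Witten theory}
\label{sec:GW}

For a tame $J$, let $\Mbar^A_{g,m}(M,J)$ denote the compact metrizable space of
stable $J$-holomorphic maps in the class $A$ with connected domain of genus $g$ and
$m$ marked points. It comes with evaluation maps $\ev_i$ to $M$ and a forgetful map
$\Phi$ to $\Mbar_{g,m}$. We use the invariants defined by the virtual fundamental
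class of Hirschi and Swaminathan \cite{HS}; see also \cite[\S 9]{Pardon}. Only two
standard properties of the construction will be needed, and the main theorem uses
only the first.

\begin{itemize}
\item[(GW1)] For \emph{every} $\omega$-tame $J$, the number
$\GW^{(M,\omega)}_{g,m,A}(\alpha_1,\ldots,\alpha_m;\beta)$ is the value of a linear
functional, the virtual class, on the \v{C}ech cohomology class
$$
\ev_1^*\alpha_1 \cup \ldots \cup \ev_m^*\alpha_m \cup \Phi^*\PD(\beta)
\in \check{H}^*\big(\Mbar^A_{g,m}(M,J);\QQ\big).
$$
\item[(GW2)] Let $\beta = [\Mbar_{g,m}]$, and let the $\alpha_i$ be dual to closed
oriented submanifolds $Z_i$ whose codimensions add up to the virtual dimension.
Suppose that every element of $\ev^{-1}(Z_1 \times \ldots \times Z_m)$ is a Fredholm
regular embedding of a smooth curve, at which $\ev$ is transverse to
$Z_1 \times \ldots \times Z_m$. Then the invariant is a count of these elements with
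signs~$\pm 1$.
\end{itemize}

By (GW1), a nonzero invariant with $A \ne 0$ implies $\omega(A) > 0$. The
assumption $A \ne 0$, which is implicit in \cite{Wendl}, is needed to exclude
classical cup products.

\begin{proof}[Proof of Corollaries \ref{cor:vanishing} and \ref{cor:separate}]
If $\omega|_{TV}$ is exact, then conclusion (a) contradicts $\omega(A)>0$. A
$J$-holomorphic curve $u$ contained in $V$ is tangent to $\xi$, so $u^*\lambda = 0$
and the Levi form vanishes on the image of~$du$. Immersed points are dense on a
nonconstant irreducible curve, so such a curve avoids the open subset of $V$ where
the Levi form is definite. Hence (b) is impossible if $V$ is pseudoconvex, which
proves Corollary~\ref{cor:vanishing}.

Now let $V$ be connected and nonseparating, and $p \in V$. There is a loop $\gamma$
that meets $V$ transversely at $p$ and nowhere else. For one of its orientations,
$\PD[V] \cup \PD[\gamma] = \PD[\pt]$, so \eqref{eqn:point} has the form
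\eqref{eqn:nonzero}. By Corollary~\ref{cor:vanishing}, $V$ is not of contact type.
If $V$ is weakly pseudoconvex, apply (b) with $Z_1 = \gamma$ and $Z_i = M$ for
$i>1$. The resulting stable map passes through $p$, and since $A \ne 0$, so does one
of its nonconstant components. The Levi form is then not definite at~$p$.
\end{proof}

\subsection{Discussion}
\label{sec:discussion}

\subsubsection{Earlier results}

Wendl's theorem is the pseudoconvex case of Corollary~\ref{cor:vanishing} with
$g=0$, $[\omega]$ integral and $J$ compatible. He removes the last two assumptions
when $M$ is semipositive and $\beta$ is the fundamental class, and predicts that
they are unnecessary in general \cite[Remark~1.3]{Wendl}. They come from his use of
the invariants of Cieliebak and Mohnke \cite{CM}; we do not compare that definition
with the one above. In positive genus, he records an observation of G.~Lu that
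\eqref{eqn:point} with $\beta = [\pt]$ implies uniruledness.

Sackel \cite{Sackel} showed that a uniruled manifold has no nonseparating
hypersurface on which $\omega$ is exact, using $\PD[V] \cup [\omega]$ as the
obstruction. Part~(a) extends this idea to higher genus. The last assertion of
Corollary~\ref{cor:separate} is related to work of Gironella and Yu \cite{GY}, who
use holomorphic spheres to show that certain confoliations have no contact points.

Albers, Bramham and Wendl \cite{ABW} proved that contact hypersurfaces in rational
and ruled symplectic $4$-manifolds separate. Theorem~\ref{thm:example} shows that
this does not extend to all symplectic $4$-manifolds with $b^+=1$. Our example has
$\PD[V] \cup [\omega] = 0$, so it fails the hard Lefschetz property. Symplectic
manifolds with $b^+=1$ that fail this property were constructed by Baldridge
\cite{Baldridge}.

\subsubsection{Beyond compact type}

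The difficulty in Theorem~\ref{thm:example} lies in combining a point constraint
with a hypersurface of contact type. Without these requirements there are simple
examples in genus one. Take $M = \TT^2 \times F$, $V = S^1 \times F$ and
$A = [\TT^2 \times \pt]$. The genus one invariant with the constraint
$\PD[\pt \times F]$ is well known to be $\chi(F)$. This constraint is divisible by
$\PD[V]$, but $A$ does not come from $H_2(V;\QQ)$. If $F$ is a surface of genus two,
then $V$ is even pseudoconvex for a suitable $J$, because its product foliation can
be perturbed to a contact structure \cite{ET}.

We have not decided whether Theorem~\ref{thm:example} has an analogue in dimension
six or more. By Corollary~\ref{cor:separate}, an example would satisfy
\eqref{eqn:point} in positive genus without being uniruled, and we know of no such
manifold in those dimensions.

\subsubsection{Sources of the methods}

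The combination of an infinite cyclic cover with the maximum principle is taken from
\cite{ABW,Wendl}. As Wendl points out, the obstacle in higher genus is that the
curves need not lift to the cover. We show that curves whose domains stay in a
compact subset of $\Mct_{g,m}$ do lift once $J$ has been stretched near~$V$. Similar
deformations of $J$ along arbitrary hypersurfaces were used for other purposes by
Polterovich \cite{Polterovich} and by Fish and Hofer \cite{FH}.

Theorem~\ref{thm:example} follows the general plan of Etnyre's example
\cite[Example~1.3]{ABW}, in which the two sides of a contact hypersurface are joined
by surgery. The use of a magnetic term comes from McDuff \cite{McDuff:boundaries},
and the perturbation that makes a Lagrangian surface symplectic from Gompf
\cite{Gompf}. The curves are supplied by the Seiberg-Witten theory of Taubes and of
Li and Liu.

\section{Some preparations}
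\label{sec:preparations}

Fix a collar $N = [-1,1] \times V \subset M$ whose first coordinate $t$ respects the
coorientation. Choose a smooth function $\sigma : [-1,1] \to [-\frac12,\frac12]$
with $0 \le \sigma' \le 1$, $\sigma(t) = t$ near $0$, and $\sigma = \pm\frac12$
near~$\pm 1$. Define
$$
f : M \to \RR/\ZZ
$$
to be $\sigma(t)$ on $N$ and $\frac12$ elsewhere. Then $f^{-1}(0) = V$, and $df$
represents $a := \PD[V]$. Given $J$, we extend $\xi$ over the collar as
$\xi = \ker dt \cap \ker(dt \circ J)$.

\subsection{Stretching the almost complex structure}

\begin{lemma}
\label{lemma:stretch}
For every tame $J$ and every $\epsilon > 0$, there is a tame $J'$ such that:
\begin{enumerate}
\item $df(v)^2 + df(J'v)^2 \le \epsilon\, \omega(v,J'v)$ for all $v \in TM$;
\item $TV \cap J'(TV) = \xi$ and $J'|_\xi = J|_\xi$;
\item the Levi forms of $V$ for $J$ and $J'$ differ by a positive factor.
\end{enumerate}
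\end{lemma}
\begin{proof}
The bundle $\xi$ is $J$-invariant, hence symplectic, so
$TN = \xi \oplus \xi^\omega$ with $\xi^\omega$ of rank two. Define a vector field
$X$ on $N$ by $\omega(\cdot,X) = dt$. It lies in $\xi^\omega$ and satisfies
$dt(X)=0$. Choose a section $Y$ of $\xi^\omega$ with $dt(Y) = 1$, so that
$\omega(Y,X) = 1$, and set
$$
J'|_\xi = J|_\xi, \qquad J'Y = \epsilon^{-1}X, \qquad J'X = -\epsilon Y.
$$
For $v = w + pY + qX$ with $w \in \xi$, we find
$$
\omega(v,J'v) = \omega(w,Jw) + \epsilon^{-1}p^2 + \epsilon q^2, \qquad
dt(v)^2 + dt(J'v)^2 = p^2 + \epsilon^2 q^2.
$$
Thus $J'$ is tame on $N$, and (1) holds there since $0 \le \sigma' \le 1$. The tame
complex structures on a symplectic vector space form a contractible space, so $J'$
has a tame extension to~$M$. Outside $N$ we have $df=0$, and (1) is trivial.

Property (2) follows from $TV = \xi \oplus \RR X$. For (3), the $1$-forms
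$-dt \circ J$ and $-dt \circ J'$ on $V$ both vanish on~$\xi$. Their values on $X$
are $\omega(X,JX) > 0$ and $\epsilon > 0$, so they differ by a positive factor.
\end{proof}

\subsection{Curves of compact type lift}

\begin{lemma}
\label{lemma:Hodge}
For each compact set $\kK \subset \Mct_{g,m}$ there is a $\delta > 0$ with the
following property. If $C$ is an irreducible component of a curve in $\kK$, then
every smooth map $\phi : C \to \RR/\ZZ$ with $\int_C d\phi \wedge *d\phi < \delta$
is nullhomotopic.
\end{lemma}
\begin{proof}
We may assume $g>0$. The components $C$ of a curve $\Sigma$ of compact type are
smooth, and $H^1(\Sigma;\ZZ) = \bigoplus_C H^1(C;\ZZ)$. This lattice carries the
Hodge norm $\|c\|^2 = \sum_C \int_C \theta_C \wedge *\theta_C$, where $\theta_C$ is
the harmonic form representing $c|_C$. As a normed lattice, it depends only on the
principally polarized abelian variety $\prod_C \operatorname{Jac}(C)$.

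The least squared norm of a nonzero lattice vector is a positive continuous function
on the Siegel upper half space, invariant under $\operatorname{Sp}(2g,\ZZ)$. It thus
descends to the moduli space $\mathcal{A}_g$. The Torelli map
$\Mct_{g,m} \to \mathcal{A}_g$, $\Sigma \mapsto \prod_C \operatorname{Jac}(C)$, is
continuous \cite{Namikawa}, so this function has a lower bound $\delta>0$ on~$\kK$.
Harmonic forms minimize the $L^2$-norm in their cohomology classes, so the
hypothesis on $\phi$ forces the integral class $[d\phi]$ to vanish.
\end{proof}

\begin{prop}
\label{prop:lift}
Let $\kK$ and $\delta$ be as above, and let $J'$ be given by
Lemma~\ref{lemma:stretch} with $\epsilon\,\omega(A) < \delta$. Then every
$u : \Sigma \to M$ in $\Mbar^A_{g,m}(M,J')$ with $\Phi(u) \in \kK$ satisfies
$u^*a = 0 \in H^1(\Sigma;\ZZ)$.
\end{prop}
\begin{proof}
Stabilization changes neither the first Betti number of the dual graph nor the
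components of positive genus. Hence $\Sigma$ is of compact type, and it suffices to
show that $u^*a$ vanishes on each component $C$ of positive genus. Such a $C$ is a
component of a curve in~$\kK$. For $\phi = f \circ u|_C$ and a local holomorphic
coordinate $x+iy$,
$$
d\phi \wedge *d\phi = \big( df(\p_x u)^2 + df(J'\p_x u)^2 \big)\, dx \wedge dy
\le \epsilon\, u^*\omega.
$$
Thus $\int_C d\phi \wedge *d\phi \le \epsilon\,\omega(A) < \delta$, and
Lemma~\ref{lemma:Hodge} applies.
\end{proof}

\subsection{The maximum principle for weakly pseudoconvex hypersurfaces}

Statements of the following kind are known, cf.~\cite{DS}. We include the short
proof.

\begin{lemma}
\label{lemma:max}
Suppose $V$ is weakly pseudoconvex for $J$, and $u$ is a $J$-holomorphic map from a
neighborhood of $0 \in \CC$ to $N$ with $t \circ u \le 0$ and $u(0) \in V$. Then $u$
maps a neighborhood of $0$ into~$V$.
\end{lemma}
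\begin{proof}
Let $\Lambda = -dt \circ J$ on $N$ and $Q(v) = d\Lambda(v,Jv)$. The minimum of $Q$
on the unit vectors of $\xi_p$ is a Lipschitz function of $p \in N$ and is
nonnegative on~$V$. Hence $Q(v) \ge -C|t||v|^2$ for $v \in \xi$. The distance from
an arbitrary $v \in TN$ to $\xi$ is at most a constant times $|dt(v)| + |dt(Jv)|$.
After increasing $C$, we therefore have
$$
Q(v) \ge -C|t||v|^2 - C|v|\big( |dt(v)| + |dt(Jv)| \big) \quad\text{for all } v \in TN.
$$
The function $w = t \circ u$ satisfies $u^*\Lambda = \p_x w\, dy - \p_y w\, dx$, so
$\Delta w = Q(\p_x u)$. On a small disk $|du|$ is bounded, and we obtain
$\Delta w \ge -C'(|w| + |\nabla w|)$. Since $|w| = -w$, this says
$$
\Delta w + b \cdot \nabla w - C'w \ge 0,
$$
where $b = C'\nabla w/|\nabla w|$ if $\nabla w \ne 0$ and $b=0$ otherwise. The
coefficients are bounded, the zeroth order coefficient is nonpositive, and $w$
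attains the maximum value $0$ in the interior. Hopf's strong maximum principle
\cite[Theorem~3.5]{GT} gives $w \equiv 0$ on the disk.
\end{proof}

\section{The proof}
\label{sec:proof}

We treat both parts of the main theorem together. For part~(a), let $J$ be any tame
structure and take $Z_i = M$ for all~$i$.

The space $\Mct_{g,m}$ is an oriented rational homology manifold. Since $\beta$ is
of compact type, Poincar\'e duality shows that $\PD(\beta)$ comes from the compactly
supported cohomology of $\Mct_{g,m}$. It therefore vanishes on
$\Mbar_{g,m} \setminus \kK$ for some compact $\kK \subset \Mct_{g,m}$. For this
$\kK$, modify $J$ to a structure $J'$ as in Proposition~\ref{prop:lift}. Write
$\Mbar = \Mbar^A_{g,m}(M,J')$, and consider its compact subset
$$
\nN = \big\{ u \in \Mbar \ \big|\ \Phi(u) \in \kK \text{ and }
\ev_i(u) \in Z_i \text{ for all } i \big\}.
$$

\begin{lemma}
\label{lemma:essential}
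The class $\ev_1^*a$ has nonzero restriction to $\check{H}^1(\nN;\QQ)$.
\end{lemma}
\begin{proof}
Otherwise, by the continuity of \v{C}ech cohomology, it vanishes on an open
neighborhood $\mathcal{U}$ of~$\nN$. The open sets
$$
\mathcal{U}, \qquad \ev_i^{-1}(M \setminus Z_i) \quad (1 \le i \le m), \qquad
\Phi^{-1}(\Mbar_{g,m} \setminus \kK)
$$
cover $\Mbar$, and the classes $\ev_1^*a$, $\ev_i^*\alpha_i$ and $\Phi^*\PD(\beta)$
vanish on the respective sets. Shrink this cover to a closed cover, and lift each
class to the cohomology relative to its closed set. The product of the lifts lies in
$\check{H}^*(\Mbar,\Mbar;\QQ) = 0$. By (GW1), this contradicts \eqref{eqn:nonzero}.
\end{proof}

We now introduce the infinite cyclic cover
$$
\pi : \widetilde{M} = \{ (p,s) \in M \times \RR \ |\ f(p) = s \bmod 1 \} \to M,
$$
with the function $\tilde{f}(p,s) = s$ and the deck transformation
$\tau(p,s) = (p,s+1)$. Let $\widetilde{\nN} \to \nN$ be its pullback by~$\ev_1$. By
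Proposition~\ref{prop:lift}, each $u \in \nN$ lifts to $\widetilde{M}$, and a lift
is determined by its value at the first marked point. We may thus regard the points
of $\widetilde{\nN}$ as maps $\tilde{u} : \Sigma \to \widetilde{M}$, up to
reparametrization.

\begin{lemma}
\label{lemma:continuity}
On $\widetilde{\nN}$, the function $\tilde{u} \mapsto \max(\tilde{f} \circ \tilde{u})$
is continuous and the class $[\tilde{u}] \in H_2(\widetilde{M})$ is locally constant.
\end{lemma}
\begin{proof}
Let $\tilde{u}_k \to \tilde{u}$ in $\widetilde{\nN}$. Gromov convergence of the
projections provides, for large $k$, continuous surjections
$\kappa_k : \Sigma_k \to \Sigma$ with $\sup \dist(u_k,u \circ \kappa_k) \to 0$.
These maps respect the marked points, collapse finitely many circles to nodes, and
are otherwise orientation preserving homeomorphisms. Join $u \circ \kappa_k$ to
$u_k$ by short geodesics, and lift this homotopy starting from
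$\tilde{u} \circ \kappa_k$. It ends at a lift of $u_k$ that is close to $\tilde{u}$
at the first marked point, and for large $k$ this lift must be~$\tilde{u}_k$. So
$\tilde{u}_k$ is homotopic to $\tilde{u} \circ \kappa_k$, and the uniform distance
between them tends to zero. Both claims follow.
\end{proof}

\begin{lemma}
\label{lemma:height}
No locally constant function $h : \widetilde{\nN} \to \RR$ satisfies
$h(\tau \circ \tilde{u}) = h(\tilde{u}) + 1$ for all~$\tilde{u}$.
\end{lemma}
\begin{proof}
Given such an $h$, the set $h^{-1}([0,1))$ is open and meets each fiber of
$\widetilde{\nN} \to \nN$ exactly once. It defines a continuous section, that is, a
lift of $\ev_1|_{\nN}$ to $\widetilde{M}$. Since $\pi^*a = 0$, this contradicts
Lemma~\ref{lemma:essential}.
\end{proof}

\begin{proof}[Proof of part (a)]
Suppose $A \notin a \cap H_3(M;\QQ)$. Then there is a closed $2$-form $\eta$ that
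has integral $1$ on $A$ and integral $0$ on every class in $a \cap H_3(M;\QQ)$. The
latter condition means $a \cup [\eta] = 0$, so $df \wedge \eta = d\zeta$ for some
$2$-form $\zeta$ on~$M$. The $2$-form
$$
\Theta = \tilde{f}\, \pi^*\eta - \pi^*\zeta
$$
on $\widetilde{M}$ is then closed, and $\tau^*\Theta = \Theta + \pi^*\eta$. By
Lemma~\ref{lemma:continuity}, $h(\tilde{u}) = \int \tilde{u}^*\Theta$ is locally
constant. It increases by $1$ under $\tau$, contrary to Lemma~\ref{lemma:height}.

Finally, $a$ comes from $H^1(M,M \setminus V)$, so every cap product with $a$ comes
from the homology of~$V$.
\end{proof}

\begin{proof}[Proof of part (b)]
If $\max(\tilde{f} \circ \tilde{u})$ were never an integer, then its integer part
would be locally constant by Lemma~\ref{lemma:continuity}, again contrary to
Lemma~\ref{lemma:height}. So there is a $\tilde{u} \in \widetilde{\nN}$ for which
this maximum is an integer. Near any point of $\Sigma$ where it is attained, we have
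$t \circ u \le 0$, with equality at that point.

By Lemma~\ref{lemma:stretch}(3), $V$ is weakly pseudoconvex for~$J'$. Applying
Lemma~\ref{lemma:max} to each branch of $\Sigma$, we see that the closed set where
the maximum is attained is also open. As $\Sigma$ is connected, $u(\Sigma) \subset V$.
The derivative of $u$ then takes values in $\xi$, where $J'$ and $J$ agree. Thus $u$
is $J$-holomorphic, and it satisfies the marked point constraints because
$u \in \nN$.
\end{proof}

\section{The counterexample}
\label{sec:example}

It remains to prove Theorem~\ref{thm:example}. We start with a separating contact
hypersurface in $\TT^4$, arrange for a symplectic torus on each side of it, and
perform a symplectic sum along these two tori. A Luttinger surgery then lowers $b^+$
to~$1$.

\subsection{A contact hypersurface in the four-torus}

Let $\TT^4 = \RR^4/\ZZ^4$, with coordinates $x = (x_1,x_2)$, $y = (y_1,y_2)$ and the
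form $\omega_0 = dx_1 \wedge dy_1 + dx_2 \wedge dy_2$. We write $|x|$ and $|y|$ for
the distances to $0$ in the flat $2$-torus, and treat $x$ or $y$ as a vector in
$\RR^2$ when this distance is less than~$\frac12$. We need the following tori:
\begin{align*}
T_1 &= \{ y_1 = y_2 = 0 \}, & S_1 &= \{ x_1 = x_2 = 0 \}, \\
T_2 &= \{ x_2 = y_2 = \tfrac12 \}, & S_2 &= \{ x_1 = y_1 = \tfrac14 \}, \\
T_3 &= \{ x_2 = \tfrac14,\ y_1 = \tfrac12 \}, & S_3 &= \{ x_1 = y_2 = \tfrac14 \}, \\
T &= \{ x_2 = \tfrac12,\ y_2 = \tfrac14 \}.
\end{align*}
The four tori on the left are pairwise disjoint. Each $S_i$ meets $T_i$ transversely
in one point $q_i$ and misses $T_j$ for $j \ne i$. Moreover, $S_1$ misses $S_2$ and
$T$, while $S_2$ meets $T$ transversely in one point. For $\omega_0$, the tori $T_2$
and $T$ are symplectic of area $1$, and $T_1$, $S_1$ and $T_3$ are Lagrangian.

Put $r_0 = \frac{1}{10}$ and $U = \{|x| < r_0\} \cup \{|y| < r_0\}$. This set is
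disjoint from $T_2$, $T_3$ and~$T$.

\begin{lemma}
\label{lemma:plumbing}
The set $T_1 \cup S_1$ has a compact neighborhood $P \subset U$ whose boundary is a
smooth contact type hypersurface in $(\TT^4,\omega_0)$.
\end{lemma}
\begin{proof}
This is the usual plumbing of cotangent bundles, which we make explicit. Choose a
smooth nonincreasing function $c(r)$ equal to $\frac12$ for $r \le r_0$ and to $0$
for $r \ge 2r_0$. Define a primitive of $\omega_0$ on $U$ by
$$
\lambda_0 =
\begin{cases}
-y \cdot dx + d\big(c(|x|)\, x \cdot y\big) & \text{if } |y| < r_0, \\
\phantom{-}x \cdot dy - d\big(c(|y|)\, x \cdot y\big) & \text{if } |x| < r_0.
\end{cases}
$$
On the overlap, both expressions equal $\frac12(x \cdot dy - y \cdot dx)$. Next
choose a smooth nondecreasing function $k(r)$ equal to $r^2$ for $0 \le r \le r_0$
and constant for $r \ge 2r_0$, and set $\varphi = k(|x|)\,k(|y|)$.

On $\{|y| < r_0\}$, the Liouville vector field $W$ defined by
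$\iota_W\omega_0 = \lambda_0$ has components
$$
\dot{x} = c(|x|)\, x, \qquad
\dot{y} = \big(1 - c(|x|)\big)\, y - c'(|x|)\, \frac{x \cdot y}{|x|}\, x.
$$
As $0 \le c \le \frac12$ and $c' \le 0$, this gives $W(k(|x|)) \ge 0$ and
$W(|y|^2) \ge |y|^2$, hence $W\varphi \ge \varphi$. Interchanging $x$ and $y$
changes the signs of $\omega_0$ and $\lambda_0$, so it preserves $W$, and it also
preserves~$\varphi$. Thus $W\varphi \ge \varphi$ on all of~$U$. Outside $U$ we have
$\varphi \ge r_0^4$. The set $P = \{\varphi \le r_0^4/2\}$ therefore lies in $U$,
and its boundary is a regular level set transverse to~$W$.
\end{proof}

\begin{lemma}
\label{lemma:magnetic}
There is a symplectic form $\omega_1$ on $\TT^4$, deformation equivalent to
$\omega_0$, such that $\omega_1 - \omega_0$ is supported in the interior of $P$ and
$T_1$ is $\omega_1$-symplectic of area~$1$, with the orientation $dx_1 \wedge dx_2$.
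\end{lemma}
\begin{proof}
Choose functions $\rho,\psi$ on $\TT^2$ with $\rho \ge 0$, $\int \rho = 1$ and
$\psi = 1$ near~$0$. Take their supports so close to $0$ that
$\supp\rho \times \TT^2$ and $\TT^2 \times \supp\psi$ lie in the interior of~$P$.
There is a $1$-form $\mu$ on the $x$-torus with
$d\mu = (1-\rho)\, dx_1 \wedge dx_2$. Set
$$
\omega_1 = \omega_0 + \rho(x)\, dx_1 \wedge dx_2 + \epsilon\, d\big(\psi(y)\mu\big).
$$
For every $s \in \RR$, the closed form $\omega_0 + s\rho(x)\, dx_1 \wedge dx_2$ has
the same square as~$\omega_0$. Hence for small $\epsilon > 0$, the form $\omega_1$
is joined to $\omega_0$ by a path of symplectic forms. Its restriction to $T_1$ is
$((1-\epsilon)\rho + \epsilon)\, dx_1 \wedge dx_2$, which is positive and has
integral~$1$.
\end{proof}

\subsection{Two surgeries}

Let $e_{x_1},e_{x_2},e_{y_1},e_{y_2}$ be the standard basis of $H_1(\TT^4)$. The
assignment
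\begin{equation}
\label{eqn:gluing}
e_{x_1} \mapsto e_{y_1}, \qquad e_{x_2} \mapsto -e_{x_1}
\end{equation}
is induced by an orientation preserving diffeomorphism $T_1 \to T_2$. Both tori have
$\omega_1$-area $1$, so by Moser's theorem it is induced by a
symplectomorphism~$\phi$. After composing with a translation of $T_2$, we may assume
$\phi(q_1) = q_2$.

For $i=1,2$, identify a neighborhood of $T_i$ symplectically with $T_i \times D$,
where $D$ is an open disk of radius~$R$. After a small isotopy of $S_i$ near $q_i$
and a decrease of $R$, the torus $S_i$ meets this neighborhood exactly in
$\{q_i\} \times D$. Orient $S_i$ so that this disk has its standard orientation. We
obtain $(M,\omega)$ from $(\TT^4,\omega_1)$ by the following two operations.
\begin{itemize}
\item The symplectic sum \cite{Gompf}: delete $T_1$ and $T_2$, and identify their
punctured neighborhoods by the symplectomorphism
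$$
(p,r,\theta) \mapsto \big(\phi(p),\sqrt{R^2 - r^2},-\theta\big),
$$
where $(r,\theta)$ are polar coordinates on $D \setminus \{0\}$.
\item A Luttinger surgery \cite{Luttinger,ADK} on the Lagrangian torus $T_3$ along a
loop in the class $e_{y_2}$. This removes a tubular neighborhood of $T_3$ and glues
it back symplectically, in such a way that the new meridian is homologous on the
boundary to the old meridian plus a push-off of the loop.
\end{itemize}
We take the three neighborhoods to be disjoint from each other, from $\p P$ and from
$T$, and the neighborhood of $T_i$ to be disjoint from $S_j$ for $j \ne i$. Let
$E \subset \TT^4$ be the complement of their union; it is connected.

\begin{proof}[Proof of Theorem~\ref{thm:example}(1)]
Near $\p P$, neither the manifold nor the form $\omega_0$ has been changed, so
$\p P$ is of contact type in $(M,\omega)$. Now $T_1$ lies inside $P$ and $T_2$ lies
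outside. A path in $E$ between their neighborhoods therefore has intersection number
$\pm 1$ with $\p P$. It closes up in $M$ through the neck of the symplectic sum,
without further intersections. Some component of $\p P$ has nonzero intersection
number with the resulting loop, and this component does not separate~$M$.
\end{proof}

We write $K \in H_2(M)$ for the Poincar\'e dual of $-c_1(M,\omega)$.

\begin{lemma}
\label{lemma:topology}
We have $H_1(M) \cong \ZZ^2$, and $H_2(M)$ has a basis $T,S$ with
$$
T^2 = S^2 = 0, \qquad T \cdot S = 1, \qquad K = 2T, \qquad
\omega(T) > 0, \qquad \omega(S) > 0.
$$
In particular, $b^+ = b^- = 1$ and the intersection form is even.
\end{lemma}
\begin{proof}
The tori $S_i$ show that the meridians of all three $T_i$ are nullhomologous in $E$,
so $H_1(E) \cong H_1(\TT^4)$. By Mayer-Vietoris, the Luttinger surgery imposes the
relation $e_{y_2} = 0$. The symplectic sum imposes the relations
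$e_{x_1} = e_{y_1}$ and $e_{x_2} = -e_{x_1}$ from \eqref{eqn:gluing}, and adds a
free generator that runs through the neck. Thus $H_1(M) \cong \ZZ^2$. Neither
operation changes the Euler characteristic, so $\chi(M) = 0$ and
$H_2(M) \cong \ZZ^2$.

The punctured tori $S_1 \setminus \{q_1\}$ and $S_2 \setminus \{q_2\}$ are glued
along an annulus to form a closed oriented surface $S \subset M$. Its normal bundle
is obtained from the trivial normal bundles of $S_1$ and $S_2$ by the constant
transition map $d\phi(q_1)$, so $S^2 = 0$. Clearly $T^2 = 0$ and $T \cdot S = 1$.
The classes $T$ and $S$ span a unimodular lattice of rank two and hence form a
basis. Since $\omega(T) = 1$ and $0 < [\omega]^2 = 2\,\omega(T)\,\omega(S)$, we have
$\omega(S) > 0$.

Adjunction gives $K \cdot T = 0$. To compute $K \cdot S$, trivialize the tangent
bundle $T_{q_i}T_i \oplus TD$ along $\{q_i\} \times (D \setminus \{0\})$ using a
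constant vector in the first summand and $\p_\theta$ in the second. The gluing map
respects these trivializations up to homotopy. Relative to them, the disk
$\{q_i\} \times D$ has Chern number~$1$. Since $c_1(\TT^4,\omega_1) = 0$ by
Lemma~\ref{lemma:magnetic}, the rest of $S_i$ has Chern number~$-1$. Hence
$K \cdot S = 2$, and $K = 2T$.
\end{proof}

\subsection{Counting curves}

For $B \in H_2(M)$, put $d(B) = \frac12(B^2 - K \cdot B)$. Represent the basis
$\gamma_1,\gamma_2$ of $H_1(M)$ by disjoint embedded loops. When $d(A) \ge 1$,
Taubes \cite{Taubes:GrSW} defines an integer $\Gr(A)(\gamma_1 \wedge \gamma_2)$. For
a generic choice of a compatible $J$, of the loops and of $d(A)-1$ points, it is a
weighted count of the finitely many $J$-holomorphic cycles in the class $A$ of the
following kind. The cycle passes through the points and meets both loops, and it is
a disjoint union of embedded curves, each of which has multiplicity one unless it is
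a torus of square zero. A connected curve of multiplicity one has weight~$\pm 1$.

We use the following known consequence of Seiberg-Witten theory,
cf.~\cite{LiLiu:cone}.

\begin{prop}
\label{prop:Taubes}
Let $(M,\omega)$ be a closed symplectic $4$-manifold with $b^+ = 1$ and
$H_1(M) \cong \ZZ^2$ that contains no embedded sphere of square~$-1$. If
$d(A) \ge 1$ and $\omega(K - A) < 0$, then $\Gr(A)(\gamma_1 \wedge \gamma_2) = \pm 1$.
\end{prop}
\begin{proof}
In the absence of spheres of square $-1$, this number equals the Seiberg-Witten
invariant of the spin$^c$ structure associated to $A$, evaluated on
$\gamma_1 \wedge \gamma_2$ in the chamber determined by $\omega$
\cite{Taubes:GrSW,LiLiu:equivalence}. By charge conjugation, the invariant in the
opposite chamber agrees up to sign with that of $K-A$ in the chamber of~$\omega$.
The latter vanishes because $\omega(K-A) < 0$ \cite{Taubes:constraints}. Finally,
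the wall crossing formula \cite{LiLiu:wall,OT} says that the values of the two
chambers on a generator of $\Lambda^{b_1}H_1(M)$ differ by $\pm 1$ whenever
$2d(A) \ge b_1$.
\end{proof}

What is left is to identify this count with a count of stable maps. The argument is
a dimension count of a familiar type, cf.~\cite{McDuff:lectures}.

\begin{proof}[Proof of Theorem~\ref{thm:example}(2)]
For $g \ge 5$, let $A = (g-2)T + S$. By Lemma~\ref{lemma:topology},
$$
A^2 = 2g-4 > 0, \qquad K \cdot A = 2, \qquad d(A) = g-3, \qquad \omega(K-A) < 0.
$$
The intersection form is even, so Proposition~\ref{prop:Taubes} applies. By
adjunction, a connected embedded curve in the class $A$ has genus~$g$.

Choose $J$, the two loops and $g-4$ points generically, with the loops and points
pairwise disjoint. In addition to Taubes's conditions, we may assume that all simple
curves are Fredholm regular, and that their evaluation maps are transverse to all
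products of these points and loops. Consider a simple curve with connected smooth
domain of genus $h$ and class~$B$. Suppose it passes through $i$ of the points, and
$j$ distinct points of its domain are mapped to $\gamma_1 \cup \gamma_2$. The index
formula and the adjunction inequality give
\begin{equation}
\label{eqn:index}
0 \le 2i + j \le 2(h - 1 - K \cdot B) \le 2d(B),
\end{equation}
and the last inequality is an equality only for embedded curves. It also follows
that $B^2 \ge 2h - 2 - K \cdot B \ge h-1$. Since $B^2$ is even, $B^2 \ge 0$. Together
with $\omega(B) > 0$, this shows that $B = rT + sS$ with $r,s \ge 0$.

Two such classes are orthogonal only if both are multiples of $T$ or both are
multiples of~$S$. As $A^2 > 0$, every cycle in Taubes's count is therefore connected
and of multiplicity one. By Proposition~\ref{prop:Taubes}, \emph{the number of
connected embedded $J$-holomorphic curves in the class $A$ that meet all the points
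and both loops is odd}.

Now let $u \in \Mbar^A_{g,g-2}(M,J)$ be a stable map whose marked points satisfy the
constraints. Its image is a connected union of distinct simple curves
$C_1,\ldots,C_\ell$, with classes $B_\nu$ and total multiplicities $m_\nu \ge 1$, so
that $A = \sum m_\nu B_\nu$. Every constraint is met by one of these curves. Summing
\eqref{eqn:index} over them gives
\begin{equation}
\label{eqn:sum}
2d(A) = 2(g-4) + 2 \le \sum_\nu 2d(B_\nu).
\end{equation}
On the other hand, expanding the definition of $d(A)$ gives
$$
2d(A) = \sum_\nu 2m_\nu\, d(B_\nu) + \sum_\nu (m_\nu^2 - m_\nu) B_\nu^2
+ \sum_{\mu \ne \nu} m_\mu m_\nu\, B_\mu \cdot B_\nu.
$$
All terms on the right are nonnegative. So the last two sums vanish, and
\eqref{eqn:sum} is an equality. Connectedness and positivity of intersections then
force $\ell = 1$, and $A^2 > 0$ forces $m_1 = 1$. Equality in \eqref{eqn:sum} now
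shows that $C_1$ is embedded, hence of genus $g$, and that it meets each loop
exactly once.

The domain of $u$ therefore consists of a copy of $C_1$, possibly with some trees of
constant spheres attached. By stability, such a tree would carry at least two marked
points. These would have the same image, which is impossible because the constraints
are disjoint. Hence $u$ is an embedding of a smooth curve, and its marked points are
determined by its image.

Conversely, each of the embedded curves counted above defines exactly one such stable
map. The constrained moduli space thus consists of an odd number of regular embedded
curves, at which the evaluation map is transverse to the constraints. By (GW2), the
Gromov-Witten invariant is an odd integer.
\end{proof}

\end{document}
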